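\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\ent}{\mathrm{H}}
\newcommand{\mi}{\mathrm{I}}
\newcommand{\nsp}{n_{\mathrm{sp}}}
\newcommand{\nex}{n_{\mathrm{ex}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\avg}{avg}
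\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Thresholds for decompositions of finite random arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Aldous, Hoover and Kallenberg, an infinite exchangeable or spreadable
$d$-dimensional random array is, conditionally on its tail, generated by independent random
variables. We determine how large a finite array has to be for this to remain approximately true.
For exchangeable arrays with $m$ values the threshold is $(\log m)^{2^{d-1}+o(1)}$. For spreadable
arrays the exponent is $2^{d+O(\log d)}$, and an exponent of this size governs the dependence on the
size of the approximated subarray even when $m=2$. Thus the tower in the decomposition theorem of
Dodos, Tyros and Valettas can be replaced by a double exponential, and for the conditional form of
that theorem nothing better is possible.

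We also show that the Diaconis--Freedman rate $1/n$ fails for spreadable arrays. In high dimension
there are boolean spreadable arrays on $n$ points with a subarray of bounded size whose law is at
distance at least $n^{-O(1/d)}$ from that of every infinite spreadable array.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $I\subseteq\nn$ and let $\mathcal X$ be a finite set. A \emph{$d$-dimensional random array} on $I$
is a family $\bbx=\langle X_s:s\in\binom Id\rangle$ of $\mathcal X$-valued random variables. For
$J\subseteq I$ we write $\bbx_J=\langle X_s:s\in\binom Jd\rangle$, and we identify a finite set $J$ with
$\{1,\dots,|J|\}$ through its increasing enumeration. The array is \emph{exchangeable} if its law is
invariant under permutations of $I$, and \emph{spreadable} if the law of $\bbx_J$ depends only on $|J|$.

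For infinite $I$ these arrays were described by Aldous \cite{Ald81}, Hoover \cite{Hoo79}, Fremlin and
Talagrand \cite{FT85} and Kallenberg \cite{Kal92}; see \cite{Kal05}. Conditionally on the tail
$\sigma$-algebra, the entries are distributed as a fixed function of independent random variables
attached to the nonempty subsets of $s$. Dodos, Tyros and Valettas \cite{DTV} proved an effective
version for finite spreadable arrays. It requires $|I|$ to exceed a tower of height about $2d$, and they
asked \cite[Remark 4.4]{DTV} whether the dependence on $d$ can be made singly, or at least doubly,
exponential. The subject of this paper is the true size of $|I|$ in such theorems, and above all the
construction of large arrays for which they fail.

\subsection{Notions of decomposition}

We write $[n]=\{1,\dots,n\}$, $\law(\cdot)$ for laws and $\rho$ for the total variation distance.
Logarithms are in base $2$.

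\begin{defn}[Pure laws]\label{d:pure}
A law on $\mathcal X^{\binom{[k]}d}$ is \emph{elementary} if it is the law of
\[ \big\langle f(\xi_{i_1},\dots,\xi_{i_d}):1\leq i_1<\dots<i_d\leq k\big\rangle, \]
where $\xi_1,\dots,\xi_k$ are i.i.d.\ elements of a finite set $\Omega$ and $f\colon\Omega^d\to\mathcal X$.
Limits of elementary laws are called \emph{pure}. We denote the set of pure laws by $\mathcal E_k$ and its
convex hull by $\mathcal M_k$.
\end{defn}

By \cite[Theorem 4.1]{DTV} and compactness, $\mathcal M_k$ is the set of laws of $\bbx_{[k]}$ for
spreadable arrays $\bbx$ on $\nn$. The pure laws are those coming from the ergodic (dissociated) arrays.

\begin{defn}[Thresholds]\label{d:thr}
Let $\nsp(d,m,k,\ee)$ be the least $n\geq k$ such that every spreadable $d$-dimensional array on $[n]$
with at most $m$ values has a \emph{distributional decomposition}:
\begin{equation}\label{e:dist}
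\rho\big(\law(\bbx_{[k]}),\mathcal M_k\big)\leq\ee.
\end{equation}
Let $\nsp^*(d,m,k,\ee)$ be the least $n\geq k$ such that every such array has a \emph{conditional
decomposition}: there is a function $\zeta$ of $\bbx_{[n]\setminus[k]}$ with
\begin{equation}\label{e:cond}
\ave\,\rho\big(\law(\bbx_{[k]}\,|\,\zeta),\mathcal E_k\big)\leq\ee.
\end{equation}
The numbers $\nex$ and $\nex^*$ are defined in the same way for exchangeable arrays.
\end{defn}

Both properties persist when $n$ increases. In \eqref{e:cond} the rest of the array plays the role of the
tail $\sigma$-algebra, so that \eqref{e:cond} is the finite form of the ergodic decomposition. Averaging it
gives \eqref{e:dist}. Hence $\nsp\leq\nsp^*$, and clearly $\nex^*\leq\nsp^*$.

Three estimates were known. First, $\nex\leq k^2/\ee$ in every dimension, by comparing sampling with
and without replacement; see Diaconis and Freedman \cite{DF80} for $d=1$ and Volfovsky and Airoldi
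\cite{VA16} for arrays. Second, for $d=1$ the entropy proofs of de Finetti's theorem \cite{BH17,BGK23}
give \eqref{e:cond} with $n=O(k^2\ee^{-2}\log m)$. Third, \cite[Theorem 1.4]{DTV} gives
$\nsp\leq\lceil\exp^{(2d)}(2^8m^{7k^d}\ee^{-2})\rceil$, where $\exp^{(2d)}$ is the iterated exponential.
The mixture in \cite{DTV} also originates in conditioning on a final segment of $[n]$, although only
\eqref{e:dist} is recorded there.

\subsection{The conditional decomposition}

Our first result identifies the exact exponent for exchangeable arrays.

\begin{thm}[Exchangeable arrays]\label{t:ex}
For every $d\geq1$ there are $k_0,m_0$ and $c>0$ such that, for $k\geq k_0$, $m\geq m_0$ and $0<\ee\leq1/2$,
\begin{equation}\label{e:ex}
c\,\Big(\frac{\log m}{\log\log m}\Big)^{2^{d-1}}\leq\nex^*(d,m,k,\ee)\leq
\Big(\frac{3dk^{d+1}\log m}{\ee^2}\Big)^{2^{d-1}}.
\end{equation}
The upper bound holds for all $k\geq d$ and $m\geq2$.
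\end{thm}

So each additional dimension squares the threshold, while $\nex$ has a bound independent of $d$ and $m$.
The lower bound in \eqref{e:ex} also applies to $\nsp^*$. The next theorem nearly matches it, and shows
that the phenomenon does not require a large alphabet.

\begin{thm}[Spreadable arrays]\label{t:sp}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item[(i)] If $m,k\geq2$, $k\geq d$ and $0<\ee\leq1/2$, then
\[ \nsp^*(d,m,k,\ee)\leq\Big(\frac{k^d\log m}{\ee}\Big)^{Cd^22^d}. \]
\item[(ii)] If $d\geq3$ and $k$ is large enough in terms of $d$, then $\nsp^*(d,2,k,1/2)\geq k^{2^{d-5}}$.
\end{enumerate}
\end{thm}

Consequently $\nsp^*$ grows polynomially in $\log m$ and in $k$, and both exponents are
$2^{d+O(\log d)}$. For the conditional decomposition this answers the question from \cite{DTV}: a double
exponential is sufficient, and it is necessary.

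\subsection{The distributional decomposition}

In view of the bound $\nex\leq k^2/\ee$, one might expect the error in \eqref{e:dist} to be $O(1/n)$ for
spreadable arrays as well, or at least $O(n^{-c})$ for an absolute $c>0$, once $d,m,k$ are fixed. This is false.

\begin{thm}[Failure of the Diaconis--Freedman rate]\label{t:rate}
For every $d\geq8$ there is an integer $k$ such that, for all sufficiently large $n$, some boolean
spreadable $d$-dimensional array $\bbx$ on $[n]$ satisfies
\[ \rho\big(\law(\bbx_{[k]}),\mathcal M_k\big)\geq n^{-305/(d-7)}. \]
\end{thm}

We have not optimized the constant. Kallenberg \cite{Kal92} showed that infinite spreadable arrays have
the same representation as jointly exchangeable ones. Theorem \ref{t:rate} shows that the two finite
theories are nevertheless quantitatively far apart.

\begin{rem}
We do not determine the exponent of $1/\ee$ in $\nsp$. By Theorems \ref{t:sp} and \ref{t:rate} it lies between
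constant multiples of $d$ and of $d^22^d$, so a single exponential is necessary for \eqref{e:dist}; whether it is
sufficient remains open. Also, \cite{DTV} allows approximately spreadable arrays. Our lower bounds apply to
that larger class, but our upper bounds are proved only under exact symmetry.
\end{rem}

\subsection{Outline of the proofs/Structure of the paper}

\subsubsection{}
The lower bounds start from a sequence of $n$ random vectors, of dimension $2n$, whose symplectic products
cannot be imitated by independent vectors. We hide these vectors in an array with short entries, in such a
way that a bounded subarray still certifies the products. The certificates come from complexity theory.
In Section \ref{s:comp} we iterate the protocol of Aaronson and Wigderson \cite{AW09} for the inner product,
in the spirit of the proof composition of Arora and Safra \cite{AS98}. Each iteration adds one dimension and
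replaces the length of the entries by its square root. Section \ref{s:ex} deduces the lower bounds in Theorems
\ref{t:ex} and \ref{t:sp}. It also proves the upper bound in Theorem \ref{t:ex}, by an entropy version of the
familiar method of nested random samples \cite{Au08,Tao07}.

\subsubsection{}
That method breaks down for spreadable arrays, because a sample point cannot lie in every gap of every set $s$.
In \cite{DTV} each point receives its own sample, placed immediately to its left. We keep this idea, but use the
samples only to compute short labels. Section \ref{s:rules} shows that any labelling of $(d-1)$-faces which is
good on a large box can be matched by a local rule, and local rules preserve spreadability. Section \ref{s:sp}
combines this with an increment argument in the spirit of weak regularity \cite{FK99}.

\subsubsection{}
Theorem \ref{t:rate} is proved in Section \ref{s:rate}, which uses only Section \ref{s:tools}. There the
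certificate is the sum-check protocol of Lund, Fortnow, Karloff and Nisan \cite{LFKN92}, and the additional
task is to simulate a large finite field with a bounded number of boolean entries.

\section{Toolbox}\label{s:tools}

For sets of integers, $A<B$ means $\max A<\min B$. We write $\ent$, $\mi$ and $\mathrm D$ for entropy, mutual
information and relative entropy, and we use Pinsker's inequality in the form
$\rho(P,Q)\leq\sqrt{\mathrm D(P\|Q)}$. Recall that
$\rho(\law(Y,\zeta),\law(Y',\zeta))=\ave\,\rho(\law(Y|\zeta),\law(Y'|\zeta))$. By Hoeffding's lemma, if
$Z_1,\dots,Z_N$ are i.i.d.\ and $F$ ranges over at most $2^b$ functions with values in $[0,1]$, then for either sign
\begin{equation}\label{e:max}
\ave\max_F\ \pm\Big(\ave F(Z_1)-\frac1N\sum_{l\leq N}F(Z_l)\Big)\leq\sqrt{b/N}.
\end{equation}

The following fact is a qualitative form of the coding in \cite[Section 3]{DTV}.

\begin{fact}[Absorbing noise]\label{f:noise}
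Let $\xi_1,\dots,\xi_k$ be i.i.d.\ in a finite set $\Omega$, and let $\kappa$ be a Markov kernel from $\Omega^j$
to a finite set, where $j\geq1$. Given $\xi$, let $Y_x$, $x\in\binom{[k]}j$, be independent with laws
$\kappa((\xi_i)_{i\in x})$. Then $\law(\xi,Y)$ is a limit of laws
$\law\big(\xi,\langle g((\xi_i,\upsilon_i)_{i\in x})\rangle_x\big)$, where $g$ is deterministic and the $\upsilon_i$
are i.i.d., finite-valued and independent of $\xi$. In particular, $\law(Y)$ is pure.
\end{fact}
\begin{proof}
Let $\upsilon_i$ be uniform on $[u]$, and draw the values of $g$ on $(\Omega\times[u])^j$ independently according to
$\kappa$. The probability of a given outcome is then a function of $g$. Its mean is within $k^2/u$ of the desired
value, as one sees by conditioning on the $\upsilon_i$ being distinct. Its variance is at most $k^2/u$, since two
copies of $(\upsilon_i)$ without a common value use different values of $g$. Let $u\to\infty$.
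\end{proof}

Let $\ff=\ff_p$ with $p$ an odd prime. We equip $\ff^n\times\ff^n$ with the symplectic form
$\omega((x,y),(x',y'))=\langle x,y'\rangle-\langle y,x'\rangle$.

\begin{lem}[Prescribed products]\label{l:gram}
Let $G$ be an alternating $n\times n$ matrix over $\ff$. There exist linearly independent $z_1,\dots,z_n$ with
$\omega(z_i,z_j)=G_{ij}$ for all $i,j$. If such a tuple is chosen uniformly, then for every $J\subseteq[n]$ the law of
$(z_i)_{i\in J}$ depends only on the matrix $(G_{ij})_{i,j\in J}$.
\end{lem}
\begin{proof}
One such tuple is $z_j=(e_j,\sum_{i<j}G_{ij}e_i)$. The law of $(z_i)_{i\in J}$ is invariant under the symplectic
group. By Witt's extension theorem, this group acts transitively on the linearly independent tuples with given products.
\end{proof}

Finally, the entropy proof of de Finetti's theorem \cite{BH17,BGK23} needs only spreadability.

\begin{lem}[Sequences]\label{l:seq}
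Let $Z_1,\dots,Z_n$ be a spreadable sequence with at most $2^\beta$ values, where $\beta>0$, and suppose that
$n\geq u(\lceil u\beta\theta^{-2}\rceil+1)$. Then there is a function $\zeta$ of $Z_{u+1},\dots,Z_n$ such that
$\ave\,\rho\big(\law(Z_1,\dots,Z_u|\zeta),\law(Z_1|\zeta)^{\otimes u}\big)\leq\theta$.
\end{lem}
\begin{proof}
Let $e_\ell$ be the conditional entropy of a term given $\ell$ later terms. It is nonincreasing in $\ell$ and
$e_0\leq\beta$, so $e_\ell-e_{\ell+u}\leq\theta^2/u$ for some $\ell\leq n-2u$. Let $\zeta$ consist of the last $\ell$
terms. Given $\zeta$, the variables $Z_1,\dots,Z_u$ have the same law. By the chain rule, the expected relative entropy
between the two laws in the statement is $ue_\ell-\sum_{i=0}^{u-1}e_{\ell+i}\leq\theta^2$.
\end{proof}

\section{Compression of bilinear systems}\label{s:comp}

This section is devoted to the following construction.

\begin{prop}\label{p:lower}
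For every $d\geq1$ there are constants $k_0$ and $C_d$ with the following property. Let $h$ be a sufficiently large
integer and $n=h^{2^{d-1}}$. There exist an exchangeable $d$-dimensional array $\bbx$ on $[n]$ with at most
$2^{C_dh\log h}$ values, and a random variable $\tau$ independent of $\bbx_{[n]\setminus[k_0]}$, such that
\[ \rho\big(\law(\bbx_{[k_0]}\,|\,F),\mathcal E_{k_0}\big)\geq3/4 \]
for every event $F$ of positive probability that is independent of $\tau$. The event may belong to an extension of the
probability space.
\end{prop}

Throughout the section $n\geq2$, $p$ is a prime with $100n^2\leq p\leq200n^2$, and $\ff=\ff_p$.

\subsection{Systems and models}

We consider structures in which every point $e$ carries an element $t(e)\in\ff$, called its \emph{challenge}. For a
tuple $v$ of points, $t(v)$ is the tuple of challenges and $v^{-i}$ is $v$ with its $i$-th coordinate deleted.

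A \emph{system} of dimension $d$ and length $H$ has finitely many symbols $Y$, each standing for an $\ff^H$-valued
function of $d$ points, and finitely many equations on a $(d+1)$-tuple $v$. Each equation has the form
\begin{equation}\label{e:eq}
\sum_l\pm\langle A_l,B_l\rangle=c(t(v)),
\end{equation}
where $c$ is a fixed function, and each $A_l$ and $B_l$ is either of the form $Y(v^{-i})$ or a fixed $\ff^H$-valued
function of $t(v)$. The \emph{size} of the system is the number of symbols plus the number of equations.

A \emph{model} consists of a finite probability space $\Omega$, a map $t\colon\Omega\to\ff$, and a map
$\Omega^d\to\ff^H$ for each symbol. Its \emph{error} is the probability that some equation fails at a random
$v\in\Omega^{d+1}$. The system is \emph{$\delta$-sound} if every model in which $t$ is uniformly distributed has error
at least $\delta$.

\begin{rem}\label{r:unif}
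If the law of $t$ is within $\delta'$ of uniform, then after splitting atoms of $\Omega$ we can make it uniform by changing
$t$ on a set of measure at most $\delta'$. A condition on $j$ independent points is affected with probability at most $j\delta'$.
\end{rem}

\subsection{The initial system}

There is an alternating matrix $R\colon\ff\times\ff\to\ff$ that differs in at least $p^2/8$ entries from every matrix of
rank at most $2n$. This follows by counting, as in \cite{Val77}: the number of matrices to be avoided is at most
$p^{4np}\,2^{p^2}p^{p^2/8}<p^{p(p-1)/2}$. Consider the system of dimension $1$ and length $n$ with two symbols $x,y$
and the equation
\begin{equation}\label{e:base}
\langle x(v_1),y(v_2)\rangle-\langle y(v_1),x(v_2)\rangle=R(t(v_1),t(v_2)).
\end{equation}
It is $(1/8)$-sound. Indeed, in a model with uniform $t$ choose, independently for every $a\in\ff$, two independent
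points $\xi_a,\xi'_a$ conditioned to have challenge $a$. The left-hand sides at the pairs $(\xi_a,\xi'_b)$ form a matrix
of rank at most $2n$. So \eqref{e:base} fails for at least $1/8$ of these pairs, and the expected proportion of failures
is the error of the model.

\subsection{A bivariate test}

The next lemma is a version of the test of Arora and Safra \cite{AS98}, and its proof uses the Berlekamp--Welch error
locator as in \cite{PS94}. We write $\ff[T]_{<h}$ for the polynomials of degree less than $h$.

\begin{lem}\label{l:biv}
Assume that $p\geq100h^3$ and that $t\colon\Omega\to\ff$ is uniformly distributed. Let $U,V\colon\Omega\to\ff[T]_{<h}$,
and say that $(e,e')$ is a \emph{conflict} if $U(e)(t(e'))\neq V(e')(t(e))$. If a random pair is a conflict with
probability $\delta$, then there is $F\in\ff[S,T]$, of degree less than $h$ in each variable, with
$\prob\big(U(e)\neq F(t(e),\cdot)\big)\leq30\delta$.
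\end{lem}
\begin{proof}
We may assume that $\delta\leq1/30$. Choosing at random, we find $e_1,\dots,e_{3h}$ with distinct challenges
$a_1,\dots,a_{3h}$ such that $(e_i,e')$ is a conflict with probability at most $2\delta$ for random $i$ and $e'$.
Consider the equations
\[ E(a_i,T)\,U(e_i)(T)=W(a_i,T)\qquad(i\in[3h]), \]
where $E$ and $W$ have degree at most $h$ and at most $2h-1$ in the first variable. These are $3h$ homogeneous linear
equations over $\ff(T)$ in $3h+1$ unknowns. By Cramer's rule they have a nonzero polynomial solution of degree at most
$3h^2$ in $T$. Necessarily $E\neq0$, so after reordering we have $E(a_i,T)\neq0$ for $i\in[h]$.

With probability at least $1-6\delta-3h^3/p\geq3/4$, a point $e'$ is in conflict with at most $h$ of the $e_i$ and
satisfies $E(a_i,t(e'))\neq0$ for all $i\in[h]$. For such $e'$ the polynomial $W(S,t(e'))-E(S,t(e'))V(e')(S)$ has degree
less than $2h$ and at least $2h$ roots, so it is zero. Hence $V(e')(a_i)=U(e_i)(t(e'))$ for $i\in[h]$. Define $F$ by
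$F(a_i,\cdot)=U(e_i)$ for $i\in[h]$. Then $V(e')=F(\cdot,t(e'))$ with probability at least $3/4$. If
$U(e)\neq F(t(e),\cdot)$, it follows that $(e,e')$ is a conflict with probability at least $3/4-h/p\geq1/2$. So these
points $e$ have measure at most $2\delta$.
\end{proof}

\subsection{The compression}\label{ss:comp}

Consider a system of dimension $d$, size $w$ and length $h^2\leq n$. Write a vector $A\in\ff^{h^2}$ as a list of $h$
vectors in $\ff^h$, and let $\widehat A$ be the $\ff^h$-valued polynomial of degree less than $h$ that takes these values
at $1,\dots,h$. Then
\[ \langle A,B\rangle=\sum_{a=1}^h\langle\widehat A(a),\widehat B(a)\rangle. \]
Set $\ev(a)=(1,a,\dots,a^{h-1})$, and identify $\ff[T]_{<h}$ with $\ff^h$, so that evaluation at $a$ is the inner product
with $\ev(a)$.

We define a new system of dimension $d+1$ and length $h$. Every old symbol $Y$ gives two symbols $Y',Y''$. Every old
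equation \eqref{e:eq} gives a polynomial $\Pi$ of degree less than $2h$, stored as two symbols. Their \emph{intended
values}, for a $d$-tuple $s$ and a $(d+1)$-tuple $v$, are
\begin{gather*}
Y'(s,e)=\widehat{Y(s)}(t(e)),\qquad Y''(s,e)=\big\langle\widehat{Y(s)}(\cdot),\ev(t(e))\big\rangle,\\
\Pi(v)=\sum_l\pm\big\langle\widehat{A_l}(\cdot),\widehat{B_l}(\cdot)\big\rangle.
\end{gather*}
Writing a $(d+2)$-tuple as $(s,e,e')$ or as $(v,e)$, the new equations are
\begin{align}
\langle Y'(s,e),\ev(t(e'))\rangle&=Y''(s,e')(t(e)),\label{e:E1}\\
\Pi(v)(t(e))&=\textstyle\sum_l\pm\langle A'_l,B'_l\rangle,\label{e:E2}\\
\Pi(v)(1)+\dots+\Pi(v)(h)&=c(t(v)).\label{e:E3}
\end{align}
Here $A'=Y'(v^{-i},e)$ if $A=Y(v^{-i})$, and $A'=\widehat A(t(e))$ if $A$ is a function of $t(v)$. These equations are
again of the form \eqref{e:eq}, and the new system has size at most $4w$. If the old equations hold on all tuples of
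distinct points of some set, then so do the new equations with the intended values.

\begin{lem}\label{l:sound}
If the old system is $\delta$-sound, then the new one is $\frac{\delta}{62w(d+1)}$-sound.
\end{lem}
\begin{proof}
Take a model of the new system with uniform $t$ and error $\delta'$. For every old symbol $Y$ and every $s\in\Omega^d$,
apply Lemma \ref{l:biv} to $Y'(s,\cdot)$ and $Y''(s,\cdot)$. The conflicts are the failures of \eqref{e:E1}. The resulting
polynomial is $\langle\widehat{Y(s)}(S),\ev(T)\rangle$ for a unique $Y(s)\in\ff^{h^2}$. This defines a model of the old
system, and averaging over $s$ gives
\begin{equation}\label{e:dec}
\prob\big(Y'(s,e)\neq\widehat{Y(s)}(t(e))\big)\leq30\delta'.
\end{equation}
Suppose that an old equation fails at $v$. Then either \eqref{e:E3} fails at $v$, or $\Pi(v)$ differs from its intended
value. In the second case the two polynomials differ at $t(e)$ with probability at least $1/2$. For every such $e$, either
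\eqref{e:E2} fails, or the event in \eqref{e:dec} occurs for some $Y$ and some $s=v^{-i}$. Therefore
$\delta/2\leq\delta'+30w(d+1)\delta'$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lower}}

Compress \eqref{e:base} $d-1$ times. We obtain a $\delta$-sound system of dimension $d$, length $h$ and size at most $w$,
where $\delta>0$ and $w$ depend only on $d$.

\subsubsection{The array}
Let $t(1),\dots,t(n)$ be independent and uniform in $\ff$. Given them, choose $z_i=(x(i),y(i))$ as in Lemma \ref{l:gram}
with $G_{ij}=R(t(i),t(j))$. The sequence $(t(i),z_i)$ is exchangeable, and by that lemma $(t(i),z_i)_{i\in J}$ is
independent of $(t(i))_{i\notin J}$ for every $J$. Equation \eqref{e:base} holds for all pairs. So the intended values
solve the final system on all tuples of distinct points. The list $\boldsymbol Y(v)$ of these values at a $d$-tuple $v$ is
a fixed function of the pairs $(t(i),z_i)$ along $v$. Put
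\[ X_s=\big\{(t(v),\boldsymbol Y(v)):v\text{ is an ordering of }s\big\}. \]
This array is exchangeable and has at most $p^{d!(d+wh)}\leq2^{C_dh\log h}$ values. Set $k_1=(d+1)(2d-1)$ and $k_0=Lk_1$,
where $L$ is a large integer depending only on $d$, and let $\tau=(t(1),\dots,t(k_0))$. Then $\tau$ is independent of
$\bbx_{[n]\setminus[k_0]}$.

\subsubsection{The test}
Split $[k_0]$ into $L$ intervals of length $k_1$, and treat them all in the same way. Call the first $d+1$ points of an
interval \emph{main}. Divide the remaining points into sets of size $d-1$, two sets $a_i,a'_i$ for each main point $i$.
Given any array with the alphabet of $\bbx$, let $\tilde t(i)$ be the element that occurs as a challenge in both entries at
$\{i\}\cup a_i$ and $\{i\}\cup a'_i$. For an increasing $d$-tuple $s$ of main points, let $\tilde{\boldsymbol Y}(s)$ be the
list paired with $\tilde t(s)$ in the entry at $s$. In both definitions use $0$ if the object does not exist or is not unique.
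The interval \emph{passes} if $\tilde t$ and $\tilde{\boldsymbol Y}$ satisfy the equations on its increasing tuple of main points.

Conditionally on $F$, the variable $\tau$ is still uniform. So, with probability at least $1-k_0^2/p$, its coordinates are
distinct; in that case $\tilde t=t$ and all intervals pass.

Now consider an elementary law, defined on $\Omega$. Under this law the intervals are i.i.d., and
$\tilde t,\tilde{\boldsymbol Y}$ come from a model on $\Omega^{2d-1}$. Let $\nu$ be the law of the challenge in this model, and
$\delta'=\delta/(2d+2)$. If $\nu$ is within $\delta'$ of uniform, then by Remark \ref{r:unif} each interval fails with
probability at least $\delta/2$. Hence some interval fails with probability at least $0.9$. Otherwise
$\nu(A)>|A|/p+\delta'$ for some $A\subseteq\ff$. Consider then the event that the first point $i$ of an interval has
$\tilde t(i)\in A$ for more than a proportion $|A|/p+\delta'/2$ of the intervals. By Chebyshev's inequality it has probability
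at least $0.9$ under the elementary law, and at most $0.1+k_0^2/p$ under $\law(\bbx_{[k_0]}|F)$. In both cases the distance is
at least $0.8-k_0^2/p$, which exceeds $3/4$ for large $h$.\qed

\section{Proofs of Theorem \ref*{t:ex} and Theorem \ref*{t:sp}(ii)}\label{s:ex}

\subsection{The lower bound in Theorem \ref{t:ex}}

Apply Proposition \ref{p:lower} with the largest $h$ such that $C_dh\log h\leq\log m$. It suffices to show that
$\nex^*>n$, and we may assume that $k\leq n$. If $\zeta$ is a function of $\bbx_{[n]\setminus[k]}$, then every event
$[\zeta=z]$ is independent of $\tau$. Since restriction maps $\mathcal E_k$ into $\mathcal E_{k_0}$, the left-hand side of
\eqref{e:cond} is at least $3/4$.\qed

\subsection{Proof of Theorem \ref{t:sp}(ii)}

Apply Proposition \ref{p:lower} in dimension $d-2$ with $h=\lceil k^{1/4}\rceil$, so that $n\geq k^{2^{d-5}}$. Again we may
assume that $k\leq n$. View the entries of $\bbx$ as elements of $\{0,1\}^b$, where $b=\lceil C_{d-2}h\log h\rceil$.
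For $\max s<a<a'$, using fresh randomness each time, let $U_{s,a}$ be uniform on $\{2l-X_s(l):l\in[b]\}$, and let
$X'_{s\cup\{a,a'\}}$ be a bit with mean $U_{s,a}/(2b)$. The array $\bbx'$ is boolean, spreadable and $d$-dimensional, and
$\bbx'_{[n]\setminus[k]}$ is independent of $\tau$.

For large $k$ we can give every $s\in\binom{[k_0]}{d-2}$ its own sets $A_s<A'_s$ of size $b^3$ in $[k]\setminus[k_0]$, all
pairwise disjoint. By Hoeffding's inequality, averaging over $a'\in A'_s$ and rounding recovers $U_{s,a}$ except with
probability $2e^{-b/8}$. With probability $1-o(1)$ the variables $U_{s,a}$, $a\in A_s$, take all their $b$ possible values,
and these determine $X_s$. So there is a decoding map that recovers $\bbx_{[k_0]}$ from $\bbx'_{[k]}$ with probability at
least $7/8$. Under an elementary law, the decoded entries are independent given $\xi_1,\dots,\xi_{k_0}$, and are drawn from a
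common kernel. By Fact \ref{f:noise} the decoding therefore maps pure laws to pure laws. It follows that for $\bbx'$ the
left-hand side of \eqref{e:cond} is at least $3/4-1/8>1/2$.\qed

\subsection{The upper bound in Theorem \ref{t:ex}}

Put $L=dk\lceil k^d\ee^{-2}\log m\rceil$ and $T_u=L^{2^{u-1}}/(dk)$ for $u\in[d]$. It suffices to treat an exchangeable
array on $n\geq k+L^{2^{d-1}}\geq k+k\sum_uT_u$ points.

For integers $0\leq r_u\leq T_u$, choose disjoint sets $R_1,\dots,R_d\subseteq[n]\setminus[k]$ with $|R_u|=kr_u$. Write
$R_{\leq u}=R_1\cup\dots\cup R_u$ and $R=R_{\leq d}$. Call a $d$-set $e$ \emph{admissible} if
\[ |e\cap R_{\leq u}|\geq\min\{u,|e\cap R|\}\qquad\text{for all }u\in[d]. \]
For $x\subseteq[k]$ with $|x|=d-a$, where $0\leq a\leq d$, let $Y_x$ be the list of entries $X_e$ with $e$ admissible and
$e\setminus R=x$. Thus $Y_x=X_x$ if $a=0$. In general the points of $e\cap R$ can be ordered so that the $u$-th one lies in
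$R_{\leq u}$. Hence $Y_x$ involves only $R_1,\dots,R_a$, and for $a<d$,
\begin{equation}\label{e:entY}
\ent(Y_x)\leq\log m\prod_{u\leq a}dkT_u=L^{2^a-1}\log m\leq\ee^2k^{-d}\,T_{a+1}.
\end{equation}
By exchangeability, $\phi_a(r)=\ent(Y_x\,|\,Y_{x'}:x'\subsetneq x)$ depends only on $a$ and $r=(r_1,\dots,r_d)$.

Order the sets $x$ so that their sizes are nondecreasing. Assume that $r_u<T_u$ for all $u$, fix $x$ with $|x|=d-a\geq1$,
and let $r^+$ be $r$ with $r_{a+1}$ increased by one. We claim that
\begin{equation}\label{e:move}
\ent(Y_x\,|\,Y_{x'}:x'\text{ precedes }x)\geq\phi_a(r^+).
\end{equation}
To see this, enlarge $R_{a+1}$ by $[k]\setminus x$ and by $|x|$ unused points. This does not change $Y_x$. Let $e$
contribute to some $Y_{x'}$ with $x'$ preceding $x$. Then $|e\cap R|\geq a$, so the conditions with $u\leq a$ are
unaffected. For $u>a$, both $|e\cap R_{\leq u}|$ and $|e\cap R|$ increase by $|x'\setminus x|$. Thus $e$ remains
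admissible, and now $e\setminus R=x\cap x'\subsetneq x$. This proves \eqref{e:move}.

Let $Q$ be the law obtained by drawing $Y_\emptyset$ from its true law, and then drawing each $Y_x$ in turn from its true
conditional law given $(Y_{x'})_{x'\subsetneq x}$. By the chain rule and \eqref{e:move},
\[ \mathrm D\big(\law((Y_x)_x)\,\|\,Q\big)\leq\sum_{x\neq\emptyset}\big(\phi_a(r)-\phi_a(r^+)\big), \]
where $a$ and $r^+$ depend on $x$ as above. Choose the $r_u\in\{0,\dots,T_u-1\}$ uniformly and independently. By
telescoping in $r_{a+1}$ and \eqref{e:entY}, each of the at most $k^d$ terms has mean at most $\ee^2k^{-d}$. Fix $r$ for
which the sum is at most $\ee^2$, and let $\zeta=Y_\emptyset$. By exchangeability, the kernels defining $Q$ can be taken to be
the same for all $x$ of a given size. Applying Fact \ref{f:noise} successively for $j=1,\dots,d$, we see that under $Q$ the
conditional law of $(Y_x)_{|x|=d}$ given $\zeta$ is pure. Pinsker's inequality yields \eqref{e:cond}.\qed

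\section{Local rules}\label{s:rules}

Fix $d\geq2$, finite sets $\mathcal X$ and $\mathcal B$, a number $b\geq d$ with $|\mathcal X|\leq2^b$ and
$|\mathcal B|^d\leq2^b$, and $0<\theta\leq1$. Set
\begin{equation}\label{e:par}
\begin{gathered}
q=(8^{d+1}b\theta^{-2})^{2^d},\qquad N=\lceil qb\theta^{-2}\rceil,\qquad N_1=2N(6N^2+1),\\
S=(2^{d+1}N)^d,\qquad\gamma=(2d+4)\theta.
\end{gathered}
\end{equation}
Let $V=V_1\times\dots\times V_d$ be a product of nonempty finite sets. A \emph{labelling} of $V$ is a map
$\alpha=(\alpha^1,\dots,\alpha^d)\colon V\to\mathcal B^d$ such that $\alpha^i$ does not depend on the $i$-th coordinate. A
\emph{table} on $V$ is a family $\phi=(\phi_v)_{v\in V}$ of functions $\mathcal B^d\to[0,1]$, and its \emph{value} is
\[ \val(\phi)=\min_\alpha\ \avg_{v\in V}\phi_v(\alpha(v)). \]
We call $V$ a \emph{box} if $V_1<\dots<V_d$ are subsets of $[n]$ of size $N$. We regard the elements of a box as $d$-sets,
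and write $\bbx_V=(X_v)_{v\in V}$.

An optimal labelling of a box may depend on all of $\bbx_V$. The main result of this section says that labels computed
locally do almost as well.

\begin{prop}\label{p:rule}
Let $\bbx$ be an $\mathcal X$-valued spreadable $d$-dimensional array on $n\geq(d+1)N_1S$ points, let $V$ be a box, and let
$\varphi\colon\mathcal X\times\mathcal B^d\to[0,1]$. There are $\mathcal B$-valued functions $A^1,\dots,A^d$ of arrays on $dS$
points with the following property. If $B_1<\dots<B_{d+1}$ have size $S$, $B$ is their union and
$s=\{\max B_1,\dots,\max B_d\}$, then
\[ \ave\,\varphi\big(X_s,A^1(\bbx_{B\setminus B_1}),\dots,A^d(\bbx_{B\setminus B_d})\big)\leq
\ave\val\big((\varphi(X_v,\cdot))_{v\in V}\big)+2^d\gamma. \]
\end{prop}

\subsection{Step 1: a uniform comparison}

The value of a table can be estimated from few entries. We prove this in Appendix \ref{s:app} by the exhaustive sampling
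method of \cite{AKK99,GGR98}; related testing problems for hypergraphs are studied in \cite{KM15}.

\begin{lem}\label{l:query}
For every product $V$ there are a random set $U\subseteq V$ with $|U|\leq q$ and a random function $F$ from tables to
$[0,1]$ such that $F(\phi)$ depends only on $(\phi_v)_{v\in U}$, and $|\ave F(\phi)-\val(\phi)|\leq d\theta$ for every table $\phi$.
\end{lem}

Let $\Psi$ be the set of functions on $\mathcal B^d$ obtained from the functions $\varphi(x,\cdot)$ by freezing some of the
arguments at constant values. Then $|\Psi|\leq|\mathcal X|(|\mathcal B|+1)^d\leq2^{3b}$. When $j\in[d]$ is fixed and
$g\colon V\to\mathcal B$, we write $\phi[g]$ for the table obtained by freezing the $j$-th argument of each $\phi_v$ at $g(v)$.

\begin{lem}\label{l:uc}
Let $j\in[d]$, and let $\phi^1,\dots,\phi^{N_1}$ be a spreadable sequence of random tables on a product $V$, with entries in
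$\Psi$. Then
\[ \ave\max_{g\colon V\to\mathcal B}\ \frac1N\sum_{l\leq N}\big(\val(\phi^l[g])-\val(\phi^{N+l}[g])\big)\leq\gamma. \]
\end{lem}
\begin{proof}
At the cost of $2d\theta$ we replace $\val$ by $\ave F$, with $(U,F)$ as in Lemma \ref{l:query}. We then move the expectation
over $(U,F)$ outside the maximum and fix $(U,F)$. Now only the restriction of $g$ to $U$ matters, and there are at most
$2^{qb}$ such restrictions. The restrictions of the tables to $U$ form a spreadable sequence with at most $2^{3qb}$ values.
By Lemma \ref{l:seq}, the law of its first $2N$ terms is within $\theta$ of a mixture of i.i.d.\ laws. Passing to this mixture
costs $2\theta$, and for i.i.d.\ terms \eqref{e:max} gives the bound $2\sqrt{qb/N}\leq2\theta$.
\end{proof}

\subsection{Step 2: problems and rules}

The induction will pass through problems in which only the first $j$ coordinates range over subsets of $[n]$.

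A \emph{problem of order $j$}, where $0\leq j\leq d$, consists of sizes $\boldsymbol S=(S_1,\dots,S_{j+1})$, a product
$G=G_{j+1}\times\dots\times G_d$ of nonempty finite sets, and a map $\psi$. This map assigns an element of $\Psi$ to every
$\mathcal X$-valued array on $\sum_iS_i$ points and every $z\in G$. For sets $B_1<\dots<B_{j+1}$ with $|B_i|\geq S_i$, we write
$\psi(B_1,\dots,B_{j+1};z)$ for its value on the subarray of $\bbx$ formed by the last $S_i$ points of each $B_i$. We call
$B_{j+1}$ the \emph{environment}.

Choose sets $B_{1,1}<\dots<B_{1,N}<B_{2,1}<\dots<B_{j,N}<B_{j+1}$ of the appropriate sizes. The \emph{optimum} $\opt(\psi)$
is the expected value of the table
\[ (l_1,\dots,l_j,z)\mapsto\psi(B_{1,l_1},\dots,B_{j,l_j},B_{j+1};z)\qquad\text{on }[N]^j\times G. \]
A \emph{rule} of sizes $\boldsymbol S'\geq\boldsymbol S$ consists of $\mathcal B$-valued maps $A^i(B_1,\dots,B_{j+1};z)$,
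$i\in[d]$, of the same kind as $\psi$ but with sizes $\boldsymbol S'$. We require that $A^i$ ignores all entries meeting $B_i$
if $i\leq j$, and ignores $z_i$ if $i>j$. The \emph{cost} of the rule is $\ave\avg_z\psi(\,\cdot\,;z)(A^1,\dots,A^d)$. By
spreadability, neither the optimum nor the cost depends on the choice of the sets.

Define maps $T_j$ on vectors of sizes as follows. $T_0$ is the identity. To compute $T_j(\boldsymbol S)$, first add $NS_j$ to
$S_{j+1}$, then apply $T_{j-1}$ to the coordinates $(1,\dots,j-1,j+1)$, and finally apply $T_{j-1}$ to the coordinates
$(1,\dots,j-1,j)$. Thus $T_j$ is a composition of $2^j-1$ operations, each of which adds $N$ times a coordinate to a later
coordinate. In particular, the amounts added do not depend on the last coordinate.

\begin{claim}\label{c:rule}
Let $\psi$ be a problem of order $j$, let $\boldsymbol S'=T_j(\boldsymbol S)$, and assume that $n\geq N_1\sum_iS'_i$. Then $\psi$
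has a rule of sizes $\boldsymbol S'$ and cost at most $\opt(\psi)+(2^j-1)\gamma$.
\end{claim}
\begin{proof}
For $j=0$ the whole table is a function of the subarray on the environment, and we take an optimal labelling. Let $j\geq1$.

Let $\psi_1$ be the following problem of order $j-1$. Its environment is a union $R_1<\dots<R_N<C$ with $|R_l|=S_j$ and
$|C|=S_{j+1}$, it has $G_j=[N]$, and its value at $(l,z)$ is $\psi(B_1,\dots,B_{j-1},R_l,C;z)$. By definition,
$\opt(\psi_1)=\opt(\psi)$. The inductive hypothesis gives a rule $\tilde A$ for $\psi_1$, acting on sets
$\tilde B_1<\dots<\tilde B_{j-1}<\tilde C$. Note that $\tilde A^j$ does not depend on $l$.

Let $\psi_2$ be the problem of order $j-1$ on the sets $\tilde B_1,\dots,\tilde B_{j-1}$ whose environment is a union
$D<\tilde C$ with $|D|=S_j$, and in which $G_j$ is a singleton. Its value is $\psi(\tilde B_1,\dots,\tilde B_{j-1},D,\tilde C;z)$
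with the $j$-th argument frozen at $\tilde A^j(\tilde B_1,\dots,\tilde B_{j-1},\tilde C;z)$. We show that
\begin{equation}\label{e:opt2}
\opt(\psi_2)\leq\mathrm{cost}(\tilde A)+\gamma.
\end{equation}
Place, from left to right, $N$ copies of each $\tilde B_i$, then sets $D_1<\dots<D_N$ of size $S_j$, and then $\tilde C$. The set
$\tilde C$ ends with $R_1<\dots<R_N<C$; put $D_{N+l}=R_l$. Using $D_l$ as the $j$-th set in $\psi$ gives a table $\phi^l$ on
$[N]^{j-1}\times\{*\}\times G$, and $\tilde A^j$ gives a random function $g$ on this product. We have
\[ \opt(\psi_2)=\ave\,\frac1N\sum_{l\leq N}\val(\phi^l[g]),\qquad
\mathrm{cost}(\tilde A)\geq\ave\,\frac1N\sum_{l\leq N}\val(\phi^{N+l}[g]), \]
the inequality because, for each fixed $l$, the rule $\tilde A$ defines a labelling. The tables $\phi^1,\dots,\phi^{2N}$ do not
involve the other points of $\tilde C$. So they have the same joint law as the first $2N$ tables in a configuration with $N_1$
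sets $D_l$ between the copies of the $\tilde B_i$ and $C$. Those $N_1$ tables form a spreadable sequence, and \eqref{e:opt2}
follows from Lemma \ref{l:uc}.

The inductive hypothesis now gives a rule $A$ for $\psi_2$ whose cost is at most $\opt(\psi)+2(2^{j-1}-1)\gamma+\gamma$. Write
its environment as $B'_j<\tilde C$, so that $D$ is the final part of $B'_j$. Replace $A^j$, which $\psi_2$ ignores, by
$\tilde A^j$, which ignores $B'_j$. With $B'_j$ as the $j$-th set and $\tilde C$ as the environment, this is a rule for $\psi$ of
the same cost, and its sizes are $T_j(\boldsymbol S)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:rule}}

Apply Claim \ref{c:rule} to the problem $\varphi(X_s,\cdot)$ of order $d$ and sizes $(1,\dots,1,0)$. The final sizes satisfy
$S'_1=1$ and $S'_i\leq1+2^dN\max_{i'<i}S'_{i'}$. Hence $S'_i\leq(2^{d+1}N)^{i-1}\leq S$ for all $i\leq d+1$.\qed

\section{Proof of Theorem \ref*{t:sp}(i)}\label{s:sp}

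We lower the dimension by one at the price of squaring the number of bits in an entry. All implied constants in this section
are absolute.

\begin{prop}\label{p:step}
Let $k\geq d\geq2$ and $h\geq1$ be integers, $\ee>0$ and $0<\eta\leq1/2$. There is a positive integer
$b\leq6dk^{3d}\eta^{-2}h^2$ such that
\[ \nsp^*(d,2^h,k,\ee+2\eta)\leq(k^dh/\eta)^{O(d2^d)}\cdot\nsp^*(d-1,2^b,k,\ee). \]
\end{prop}

\subsection{Proof of Proposition \ref{p:step}}

Set
\[ \delta=\frac{\eta^2}{5k^{2d}},\quad T=\Big\lceil\frac h\delta\Big\rceil,\quad b=dTk^dh,\quad
\Gamma=h+\log\frac1\delta,\quad\theta=\frac{\delta}{2^d(2d+4)\Gamma}, \]
and let $N,N_1,S$ be as in \eqref{e:par}. With $n'=\nsp^*(d-1,2^b,k,\ee)$, put
\[ u=\big(n'+kN+1+(d+1)N_1\big)S,\qquad T'=\Big\lceil\frac{N^dh\Gamma^2}{\delta^2\eta}\Big\rceil,\qquad n=(T'+1)u. \]
The numbers $2^d,b,\Gamma,1/\theta$ are at most $(k^dh/\eta)^{O(1)}$. So $b$ and $n$ satisfy the required bounds. Let $\bbx$ be a
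spreadable $d$-dimensional array on $[n]$ with $|\mathcal X|\leq2^h$.

\subsubsection{Step 1: a first conditioning}
Let $V$ be a box in $[u]$, and let $\lambda_i$ be the subarray on the last $iu$ points. Since $\ent(\bbx_V)\leq N^dh$, there is
$0\leq i<T'$ with $\mi(\bbx_V;\lambda_{i+1}|\lambda_i)\leq\eta(\delta/\Gamma)^2$. Conditionally on $\lambda_i$, the subarray on the
first $n-iu$ points is spreadable. By this fact and Markov's inequality, with probability at least $1-\eta$ the conditional law
satisfies
\begin{equation}\label{e:star}
\mi(\bbx_V;\bbx_J)\leq(\delta/\Gamma)^2\quad\text{for every box $V$ and every $J\subseteq[u]$ to its right.}
\end{equation}
We may include $\lambda_i$ in $\zeta$. It therefore suffices to prove \eqref{e:cond}, with error $\ee+\eta$, for a spreadable
array $\bbx$ on $[u]$ that satisfies \eqref{e:star}.

\subsubsection{Step 2: choice of the labels}
For $0\leq l\leq T$ let $\mathcal B_l=\{0,1\}^{lk^dh}$. Let $\mathcal W_l$ be the set of Markov kernels $W$ from $\mathcal B_l^d$ to
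$\mathcal X$ all of whose entries are at least $\delta2^{-h}$, so that $0\leq-\log W\leq\Gamma$. For any random pair $(X,A)$ in
$\mathcal X\times\mathcal B_l^d$, mixing the conditional law of $X$ with the uniform law gives
\begin{equation}\label{e:smooth}
\min_{W\in\mathcal W_l}\ave[-\log W(X|A)]\leq\ent(X|A)+2\delta.
\end{equation}
With $V$ a box and $\alpha$ ranging over its labellings with alphabet $\mathcal B_l$, define
\[ \Phi(l)=\min_{W\in\mathcal W_l}\ \ave\min_\alpha\ \avg_{v\in V}\big[-\log W(X_v|\alpha(v))\big]. \]
Since $\Phi(0)\leq h$ and $\Phi(T)\geq0$, we can fix $l<T$ with $\Phi(l)-\Phi(l+1)\leq\delta$. Fix also a kernel $W$ attaining
$\Phi(l)$, and let $A^1,\dots,A^d$ be given by Proposition \ref{p:rule} for $\mathcal B=\mathcal B_l$ and $\varphi=-\Gamma^{-1}\log W$.

Choose sets $B_1<\dots<B_{n'}<C$ of size $S$ in $[u]$, leaving room for $N$ such sets in place of each of $B_1,\dots,B_k$. For
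$x\in\binom{[n']}{d-1}$, let $Y_x=(Y^1_x,\dots,Y^d_x)$ be the values of $A^1,\dots,A^d$ on the subarray determined by
$C\cup\bigcup_{i\in x}B_i$. For $s=\{s_1<\dots<s_d\}\subseteq[k]$ put
\[ X'_s=X_{\{\max B_i:\,i\in s\}},\qquad A_s=\big(Y^1_{s\setminus\{s_1\}},\dots,Y^d_{s\setminus\{s_d\}}\big). \]
By the choice of $\theta$,
\begin{equation}\label{e:good}
\ave[-\log W(X'_s|A_s)]\leq\Phi(l)+\delta.
\end{equation}

\subsubsection{Step 3: decomposition of the labels}
The array $\boldsymbol Y$ is spreadable and $(d-1)$-dimensional, and has at most $2^b$ values. Let $\zeta$ witness \eqref{e:cond}
for $\boldsymbol Y$. It is a function of $\bbx_J$, where $J=B_{k+1}\cup\dots\cup B_{n'}\cup C$. For each $s\in\binom{[k]}d$, use an
independent uniform variable $U_s$ to draw $\tilde X_s$ from $W(\cdot|A_s)$. By Fact \ref{f:noise} this operation takes pure laws
to pure laws, and it does not increase distances. So
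\begin{equation}\label{e:model}
\ave\,\rho\big(\law(\tilde{\bbx}\,|\,\zeta),\mathcal E_k\big)\leq\ee.
\end{equation}

\subsubsection{Step 4: replacing the entries one at a time}
Fix $s\in\binom{[k]}d$, and let $Z=(Z_{s'})_{s'\neq s}$, where each $Z_{s'}$ is either $X'_{s'}$ or $\tilde X_{s'}$. We claim that
\begin{equation}\label{e:nogain}
\ent(X'_s\,|\,A_s,Z,\zeta)\geq\Phi(l+1)-3\delta.
\end{equation}
Replace each $B_{s_i}$ by $N$ successive candidates. Their maxima form a box $V$. Keep the other sets and the variables $U_{s'}$
fixed. By spreadability, every $v\in V$ gives a tuple $(X_v,A(v),Z(v),\zeta)$ with the law of $(X'_s,A_s,Z,\zeta)$.

The $i$-th component of $A(v)$ does not depend on $v_i$. Every $s'\neq s$ misses some $s_i$, and then $Z_{s'}(v)$ does not depend
on $v_i$ either; we append it to the $i$-th component. This adds at most $k^dh$ bits to each component. Hence $(A(v),Z(v))$ is
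encoded by a labelling of $V$ with alphabet $\mathcal B_{l+1}$. Applying \eqref{e:smooth} for each value $z$ of $\zeta$, we obtain
kernels $W_z\in\mathcal W_{l+1}$ with
\[ \ent(X'_s\,|\,A_s,Z,\zeta)+2\delta\geq\ave\min_\alpha\ \avg_{v\in V}\big[-\log W_\zeta(X_v|\alpha(v))\big]. \]
The integrand is a function of $(\bbx_V,\zeta)$ with values in $[0,\Gamma]$. By \eqref{e:star} and Pinsker's inequality, making
$\zeta$ independent of $\bbx_V$ changes its mean by at most $\delta$. After that change the mean is at least $\Phi(l+1)$. This proves
\eqref{e:nogain}.

By \eqref{e:good} and \eqref{e:nogain}, the relative entropy of $\law(X'_s,A_s,Z,\zeta)$ with respect to
$\law(\tilde X_s,A_s,Z,\zeta)$ is
\[ \ave[-\log W(X'_s|A_s)]-\ent(X'_s\,|\,A_s,Z,\zeta)\leq5\delta. \]
Replacing the entries one at a time, we get $\rho(\law(\bbx',\zeta),\law(\tilde{\bbx},\zeta))\leq k^d\sqrt{5\delta}=\eta$. By
spreadability, $(\bbx',\zeta)$ has the law of $(\bbx_{[k]},\zeta)$. Together with \eqref{e:model}, this gives \eqref{e:cond} with
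error $\ee+\eta$.\qed

\subsection{Completion of the proof}

Let $\eta=\ee/(2d)$, $K=6dk^{3d}\eta^{-2}$ and $h_d=\lceil\log m\rceil$. Apply Proposition \ref{p:step} in the dimensions
$j=d,\dots,2$, and then Lemma \ref{l:seq} with $u=k$ and $\theta=\eta$. The total error is at most $\ee$. The numbers $h_j$ of bits
satisfy $Kh_{j-1}\leq(Kh_j)^2$, so $Kh_j\leq(Kh_d)^{2^{d-j}}$. Dimension $j$ therefore contributes a factor
$(Kh_j)^{O(j2^j)}\leq(Kh_d)^{O(j2^d)}$. The product of these factors is $(Kh_d)^{O(d^22^d)}$, and
$Kh_d\leq(k^d\ee^{-1}\log m)^{O(1)}$.\qed

\section{Proof of Theorem \ref*{t:rate}}\label{s:rate}

Let $r=d-7$ and $M=\lceil n^{1/r}\rceil$, and choose a prime $p$ with $4rM\leq p\leq8rM$. We construct the array on $[M^r]$ and
then restrict it to $[n]$. Throughout, $n$ is large in terms of $r$, and $\ff=\ff_p$ is identified with $\{0,\dots,p-1\}$.

As in Section \ref{s:comp} we work with symbols, which are now scalar and have various arities. A \emph{model} interprets a symbol
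of arity $a$ as a function on $\Omega^a$, for a finite probability space $\Omega$. Each symbol also has an \emph{intended value} on
increasing tuples of $[M^r]$. To define these, choose $z_i=(x_i,y_i)$ as in Lemma \ref{l:gram} with
\[ \omega(z_i,z_j)=1\qquad\text{for all }1\leq i<j\leq M^r. \]
Put $B=p^4$, and let $u(1),u(2),\dots$ be independent of each other and of the $z_i$, and uniform on $\{0,\dots,B-1\}$. The
sequence $(z_i,u(i))$ is spreadable. Every intended value will be a fixed function of the terms of this sequence along the tuple.

\subsection{Step 1: conditions over the finite field}

We use symbols $t,P,Q,\Phi_0,\dots,\Phi_r$ and $K_a,H_a$ for $a\in[r]$. Write $\boldsymbol c_a=(c_1,\dots,c_a)$. On a tuple
$(i,j,c_1,\dots,c_r,e,e')$ we impose the following conditions for all $a\in[r]$, where we abbreviate
$\Phi_a=\Phi_a(i,j,\boldsymbol c_a)$, $K_a(e)=K_a(i,j,\boldsymbol c_{a-1},e)$ and $H_a(e)=H_a(i,j,\boldsymbol c_a,e)$.
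\begin{enumerate}
\item[(C1)] $\Phi_0=1$ and $\Phi_r=P(i,\boldsymbol c_r)Q(j,\boldsymbol c_r)-Q(i,\boldsymbol c_r)P(j,\boldsymbol c_r)$.
\item[(C2)] If $t(e)=0$, then $H_a(e)=\Phi_a$.
\item[(C3)] If $t(e)=2M$, then $H_a(e)=0$.
\item[(C4)] If $t(e)=M-1$, then $K_a(e)=\Phi_{a-1}$.
\item[(C5)] If $t(e')=t(e)+1$, then $t(e')\big(H_a(e)-K_a(e)-t(c_a)H_a(e')\big)=0$.
\end{enumerate}

The intended value of $t$ is $u$ modulo $p$. Index the coordinates of $x_i$ and $y_i$ by $\alpha\in\{0,\dots,M-1\}^r$, and set
\[ P_i=\sum_\alpha x_i(\alpha)\prod_aT_a^{\alpha_a},\qquad Q_i=\sum_\alpha y_i(\alpha)\prod_aT_a^{M-1-\alpha_a}. \]
Let $F_r=P_iQ_j-Q_iP_j$, and let $F_{a-1}$ be the coefficient of $T_a^{M-1}$ in $F_a$. Then $F_0=\omega(z_i,z_j)=1$. The intended
values of $P,Q,\Phi_a$ are the values of the polynomials $P_i,Q_i,F_a$ at $t(c_1),t(c_2),\dots$. Finally, write
$F_a(t(c_1),\dots,t(c_{a-1}),T)=\sum_l\kappa_lT^l$, a polynomial of degree at most $2M-2$, and set
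\[ K_a(e)=\kappa_{t(e)},\qquad H_a(e)=\sum_{l\geq t(e)}\kappa_l\,t(c_a)^{l-t(e)}. \]
With these values, (C1)--(C5) hold on every increasing tuple.

\begin{lem}\label{l:sumcheck}
In every $\ff$-valued model in which $t$ is uniform, one of the conditions fails at a random tuple with probability at least
$1/(4p^3)$.
\end{lem}
\begin{proof}
Let $\delta$ be this probability. Choose independent points $i,j,c_1,\dots,c_r$ and $e_0,\dots,e_{2M+1}$ of $\Omega$, where $e_l$
is conditioned on $t(e_l)=l$. For $0\leq l\leq2M$, the tuples $(i,j,\boldsymbol c_r,e_l,e_{l+1})$ and
$(j,i,\boldsymbol c_r,e_l,e_{l+1})$ have density at most $p^2$. So all of them satisfy the conditions with probability at least
$1-2p^3\delta$. Put $\Sigma_a=\Phi_a(i,j,\boldsymbol c_a)+\Phi_a(j,i,\boldsymbol c_a)$ and
\[ g_a(T)=\sum_{l<2M}\big(K_a(i,j,\boldsymbol c_{a-1},e_l)+K_a(j,i,\boldsymbol c_{a-1},e_l)\big)T^l. \]
On the above event, (C2), (C3) and (C5) give $\Sigma_a=g_a(t(c_a))$, while (C4) says that $\Sigma_{a-1}$ is a coefficient of $g_a$.
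By (C1) we have $\Sigma_0=2$ and $\Sigma_r=0$. Hence for some $a$ the polynomial $g_a$ is nonzero and vanishes at $t(c_a)$. Since
$g_a$ is independent of $c_a$, this has probability at most $2Mr/p\leq1/2$. Thus $2p^3\delta\geq1/2$.
\end{proof}

\subsection{Step 2: equations over the integers}

Over $\ff$, a condition ``if $\lambda=0$, then $\pi=0$'' is equivalent to the solvability of $\pi=\lambda W$. Introducing a new symbol
$W$ of arity $r+4$ for each such condition, we turn (C1)--(C5) into congruences $\pi\equiv0\pmod p$. Here $\pi$ has degree at most $3$,
at most six terms, and coefficients in $\{0,\dots,p-1\}$. Replace each congruence by the equation $\pi-pW'=0$, with another new
symbol $W'$ whose intended value is at most $6p^3$. Add also the symbol $u$ and an equation $u(i)-t(i)-pW''(i)=0$.

We now have $O(r)$ \emph{integer symbols}, of arity at most $r+4$ and with intended values in $\{0,\dots,B-1\}$, and $O(r)$ integer
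polynomials $\pi_1,\pi_2,\dots$ that vanish at the intended values. If they vanish at some integer values, then (C1)--(C5) and
$t(i)=u(i)$ hold modulo $p$.

\subsection{Step 3: forcing integrality}

Set $\gamma=B^{-4}$. For every integer symbol $Y$, including $u$, add two symbols $E_Y,G_Y$ with one more argument, and put
\[ \chi_Y(s,v)=E_Y(s,v)+\gamma^{-2}\big(1-E_Y(s,v)\big)\big(1+G_Y(s,v)-(Y(s)-u(v))^2\big)^2. \]
The intended value of $(E_Y,G_Y)$ is $(1,0)$ if $Y(s)=u(v)$, and $(0,(Y(s)-u(v))^2-1)$ otherwise. So the intended value of $\chi_Y$
is the indicator of $Y(s)=u(v)$. Consider the polynomial
\[ \Lambda=\sum_l\pi_l^2+\sum_Y\Big(\chi_Y(s,v)-\frac1B\Big)\Big(\chi_Y(s',v')-\frac1B\Big), \]
where all arguments are fixed increasing tuples in $[2r+10]$ and $s<v<s'<v'$. At the intended values $\ave\Lambda=0$, because
$u(v')$ is uniform and independent of $(Y(s),u(v),Y(s'))$.

In a \emph{real model} the integer symbols take values in $[0,B-1]$, the symbols $E_Y$ in $[0,1]$ and the symbols $G_Y$ in
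$[0,B^2]$. We evaluate $\Lambda$ at independent points of $\Omega$.

\begin{lem}\label{l:real}
In every real model, $\ave\Lambda\geq B^{-14}$.
\end{lem}
\begin{proof}
Suppose not. By independence, $\ave\Lambda=\sum_l\ave\pi_l^2+\sum_Y(\ave\chi_Y-1/B)^2$. We have $\chi_Y\geq0$, and $\chi_Y\geq1$
whenever $|Y(s)-u(v)|\leq1-\gamma$. Hence, for every integer symbol $Y$,
\begin{equation}\label{e:near}
\prob\big(|Y(s)-u(v)|\leq1-\gamma\big)\leq B^{-1}+B^{-7}.
\end{equation}
Let $\nu$ be the law of $u$. The intervals $I_j=[j(1-\gamma),(j+1)(1-\gamma))$, $0\leq j<B$, cover $[0,B-1]$. By \eqref{e:near}
for $Y=u$,
\[ \sum_j\big(\nu(I_j)-B^{-1}\big)^2=\sum_j\nu(I_j)^2-B^{-1}\leq B^{-7}. \]
The Cauchy--Schwarz inequality now gives $\nu([0,j-B^{-3}))\leq j/B+B^{-3}$. The same argument applied to $B-1-u$ gives
$\nu((j+B^{-3},B-1])\leq(B-1-j)/B+B^{-3}$. Therefore
\begin{equation}\label{e:atoms}
\nu\big([j-B^{-3},j+B^{-3}]\big)\geq B^{-1}-2B^{-3}\qquad(0\leq j<B).
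\end{equation}
For every $y\in[0,B-1]$, the interval $[y-1+\gamma,y+1-\gamma]$ contains one of the intervals in \eqref{e:atoms}. It contains two of
them if $y$ is at distance more than $2B^{-3}$ from $\mathbb Z$. Let $\sigma$ be the probability that $Y(s)$ is that far from
$\mathbb Z$. Then \eqref{e:near} gives $(1+\sigma)(B^{-1}-2B^{-3})\leq B^{-1}+B^{-7}$, so $\sigma\leq5B^{-2}$.

Round all integer symbols to the nearest integer. Except with probability $O_r(B^{-2})$, we have $|\pi_l|<1/2$ for all $l$ before
rounding, and rounding changes each $\pi_l$ by $O(pB^2\cdot B^{-3})<1/2$. In that case all $\pi_l$ vanish after rounding. By
\eqref{e:atoms}, the law of the rounded $u$ is within $2B^{-2}$ of uniform. Reducing modulo $p$, we obtain an $\ff$-valued model in
which the law of $t$ is within $O_r(B^{-2})$ of uniform, and in which (C1)--(C5) fail with probability $O_r(B^{-2})$. In view of
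Remark \ref{r:unif}, this contradicts Lemma \ref{l:sumcheck}.
\end{proof}

\subsection{Step 4: a bounded alphabet}

Rescale each symbol by the length of its range, so that it takes values in $[0,1]$. Then $\Lambda$ becomes a polynomial of degree
at most $10$, and the absolute values of its coefficients sum to $O_r(B^{24})$. Let $w=O(r)$ be the number of symbols; their arities
are at most $r+5$.

Define a spreadable $(r+6)$-dimensional array $\boldsymbol Z$ with values in $\{0,1\}^w$ as follows. Given the intended values, all
bits are independent. The bit of $Z_s$ that belongs to a symbol $Y$ of arity $a$ has as its mean the value of $Y$ at the first $a$
points of $s$.

Let $k_1=2r+10+10(r+5)$. In each monomial of $\Lambda$, replace every factor $Y(s)$, counted with multiplicity, by the bit belonging
to $Y$ at $s\cup\sigma$. Here the sets $\sigma\subseteq[k_1]\setminus[2r+10]$ have the appropriate positive sizes and are pairwise
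disjoint within the monomial. We obtain a function $\Lambda'$ of arrays on $[k_1]$ with $\|\Lambda'\|_\infty=O_r(B^{24})$ and
$\ave\Lambda'(\boldsymbol Z_{[k_1]})=0$.

Now take an elementary law, given by a function $f$. Averaging each bit of $f$ over its superfluous final arguments defines a real
model. Since the sets $\sigma$ are disjoint, the mean of $\Lambda'$ under the elementary law equals $\ave\Lambda$ in this model. By
Lemma \ref{l:real}, the mean of $\Lambda'$ is thus at least $B^{-14}$ under every law in $\mathcal M_{k_1}$. Consequently, for some
$c_r>0$,
\begin{equation}\label{e:far}
\rho\big(\law(\boldsymbol Z_{[k_1]}),\mathcal M_{k_1}\big)\geq c_rB^{-38}.
\end{equation}

\subsection{Step 5: boolean entries}

Identify the alphabet of $\boldsymbol Z$ with $\{0,\dots,m-1\}$, where $m=2^w$. Given $\boldsymbol Z$, let $X_{s\cup\{a\}}$, for
$a>\max s$, be independent bits with means $Z_s/m$. The array $\bbx$ is boolean and spreadable, and has dimension $r+7=d$. Put
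$k=k_1+2m\binom{k_1}{r+6}$, and suppose that $\law(\bbx_{[k]})$ is within $\ee\leq1$ of a finite mixture of elementary laws.

In each component of the mixture, average the defining function over its last argument and multiply by $m$. Keeping the weights, we
obtain a $[0,m]$-valued array $\bar{\boldsymbol Z}$ on $[k_1]$. Use a new point $a\in[k]\setminus[k_1]$ for each factor, as in Step 4.
This shows that every monomial of degree at most $2m$ in each entry has the same mean for $\boldsymbol Z_{[k_1]}$ and
$\bar{\boldsymbol Z}$, up to $O_r(\ee)$. In particular,
\[ \ave\prod_{l=0}^{m-1}(\bar Z_s-l)^2=O_r(\ee). \]
So the point $\hat Z_s$ of $\{0,\dots,m-1\}$ nearest to $\bar Z_s$ satisfies $\ave|\hat Z_s-\bar Z_s|=O_r(\sqrt\ee)$. The indicator of
each outcome of $\boldsymbol Z_{[k_1]}$ is a product of Lagrange polynomials of degree less than $m$, and this product is Lipschitz for
entries in $[0,m]$. Hence $\rho(\law(\boldsymbol Z_{[k_1]}),\law(\hat{\boldsymbol Z}))=O_r(\sqrt\ee)$.

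The law of $\hat{\boldsymbol Z}$ is a mixture of elementary laws. So \eqref{e:far} gives $\ee\geq c'_rB^{-76}=c'_rp^{-304}$ for some
$c'_r>0$. Finite mixtures of elementary laws are dense in $\mathcal M_k$, and $p=O_r(n^{1/r})$. Therefore
$\rho(\law(\bbx_{[k]}),\mathcal M_k)\geq n^{-305/r}$ for large $n$.\qed

\appendix

\section{Proof of Lemma \ref*{l:query}}\label{s:app}

For $0\leq j\leq d-1$ we consider \emph{$j$-tables}. These have an alphabet $\mathcal B_J$ for each $J\in\binom{[d]}j$, and entries
$\phi_v\colon\prod_J\mathcal B_J\to[0,1]$. A labelling consists of maps $\alpha^J\colon V\to\mathcal B_J$ that depend only on the
coordinates in $J$, and the value is defined as before. Put $K=8^{d+1}\theta^{-2}$. We show by induction on $j$ that, whenever
$b\geq1$ and $\prod_J|\mathcal B_J|\leq2^b$, the conclusion of the lemma holds for $j$-tables with
\[ |U|\leq(Kb)^{2^{j+1}-1}\qquad\text{and error }(j+1)\theta. \]
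The lemma is the case $j=d-1$. Let $r=\lceil4^db\theta^{-2}\rceil$, so that $1+2^dr\leq Kb$.

For $j=0$, take independent uniform points $y^1,\dots,y^r\in V$ and set $F(\phi)=\min_a\avg_l\phi_{y^l}(a)$. By \eqref{e:max}, we
have $\val(\phi)-\theta\leq\ave F(\phi)\leq\val(\phi)$.

Let $j\geq1$. Take independent uniform points $y^{J,l}\in V$ for $J\in\binom{[d]}j$ and $l\in[r]$. For $v\in V$, let $v^{J,l}$ agree
with $v$ on $J$ and with $y^{J,l}$ elsewhere. For all $J'\neq J$ and $l\in[r]$ introduce a variable $g^{J,l,J'}\in\mathcal B_{J'}$,
and assign it to a $(j-1)$-subset of $J$ that contains $J\cap J'$. The variables assigned to a $(j-1)$-set form its alphabet.
Altogether they take at most $2^{Kb^2}$ values. Let $\beta^J(v,g)$ be the first $a\in\mathcal B_J$ that minimizes
\[ \sum_{l\leq r}\phi_{v^{J,l}}\big(a,(g^{J,l,J'})_{J'\neq J}\big), \]
and define a $(j-1)$-table by $\phi'_v(g)=\phi_v\big((\beta^J(v,g))_J\big)$. Each entry of $\phi'$ depends on at most $Kb$ entries of
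$\phi$, and their positions do not depend on $\phi$.

If $g$ is a labelling for $\phi'$, then $\beta^J(v,g(v))$ depends only on the coordinates in $J$. Hence $\val(\phi')\geq\val(\phi)$.
Conversely, start from an optimal labelling $\alpha$ for $\phi$, and treat the sets $J$ one after the other. At stage $J$, put
$g^{J,l,J'}(v)=\alpha^{J'}(v^{J,l})$ for the current $\alpha$; this depends only on the coordinates of $v$ in $J\cap J'$. Then replace
$\alpha^J(v)$ by $\beta^J(v,g(v))$. For each value of the coordinates in $J$, the new label minimizes an empirical average over $r$
points that are independent of the current $\alpha$. By \eqref{e:max}, the stage increases the mean of $\avg_v\phi_v(\alpha(v))$ by at
most $\sqrt{b/r}\leq2^{-d}\theta$. Thus
\[ \val(\phi)\leq\ave\val(\phi')\leq\val(\phi)+\theta. \]
Now apply to $\phi'$ an independent estimator given by the inductive hypothesis, with $Kb^2$ in place of $b$. It reads at most
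$Kb\cdot(K^2b^2)^{2^j-1}=(Kb)^{2^{j+1}-1}$ entries of $\phi$, and the total error is at most $(j+1)\theta$.\qed

\end{document}
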